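\documentclass[11pt]{article}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\title{The bipartite Ramsey number of paths for twelve or more colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
How large must $N$ be so that every $k$-edge-colouring of $K_{N,N}$ has a monochromatic path, or cycle, on $2n$ vertices? The answer was known asymptotically only for $k\le4$. For larger $k$, DeBiasio, Gy\'arf\'as, Krueger, Ruszink\'o and S\'ark\"ozy gave the lower bound $(2k-4+o(1))n$. Buci\'c, Letzter and Sudakov gave the upper bound $(2k-3.5+\frac1{k-2}+o(1))n$ and suggested that the truth is about $(2k-3.5)n$. We improve both bounds and show that the answer is $(2k-3.5+o(1))n$ for every $k\ge12$. In the same range we solve the corresponding problem for connected matchings exactly, for all $n$.
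\end{abstract}

\section{Introduction}

By Ramsey's theorem \cite{ramsey}, one cannot colour the edges of a very large complete graph with $k$ colours and avoid a monochromatic copy of a given graph $H$. The number of vertices at which this first becomes impossible is the \emph{$k$-colour Ramsey number} of $H$. It is hard to determine even when $H$ is the path $P_n$ on $n$ vertices. Gerencs\'er and Gy\'arf\'as \cite{gg} settled the case of two colours, and Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{grss} settled three colours for large $n$. For $k\ge4$ the number lies between $(k-1+o(1))n$ and $(k-1/2+o(1))n$, see \cite{syxl,ks}.

We study the version in which the host graph is bipartite. The \emph{$k$-colour bipartite Ramsey number} of $H$ is the smallest $N$ such that no $k$-colouring of $K_{N,N}$ avoids a monochromatic $H$. For paths and two colours it was found by Gy\'arf\'as and Lehel \cite{gl} and by Faudree and Schelp \cite{fs}. Buci\'c, Letzter and Sudakov \cite{bls3,bls} showed that for $P_{2n}$ and $C_{2n}$ it is $(3+o(1))n$ with three colours and $(5+o(1))n$ with four. Very recently, Ai and Yin \cite{ay} obtained the exact value for long even cycles and three colours.

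No case with $k\ge5$ has been settled, even asymptotically. DeBiasio, Gy\'arf\'as, Krueger, Ruszink\'o and S\'ark\"ozy \cite{dgkrs} obtained the lower bound $(2k-4+o(1))n$ by blowing up a decomposition into star forests. Buci\'c, Letzter and Sudakov \cite{bls} proved the upper bounds $(2k-3+o(1))n$ for $k\ge4$ and $(2k-3.5+\frac1{k-2}+o(1))n$ for $k\ge8$. They suggested that the correct coefficient is about $2k-3.5$, and they found a colouring which attains it for $k=5$. To our knowledge these were the best bounds available. We confirm their prediction, with no correction term, for all but finitely many $k$.

\begin{thm}\label{thm:main}
For every $k\ge12$, the $k$-colour bipartite Ramsey numbers of $P_{2n}$ and of $C_{2n}$ are $(2k-3.5+o(1))n$.
\end{thm}

We deduce this from two results on \emph{connected $n$-matchings}, that is, matchings of $n$ edges inside one component. Together they show that for $k\ge12$ and all $n\ge1$ the bipartite Ramsey number of a connected $(n+1)$-matching is exactly $\lfloor(2k-3.5)n\rfloor+1$.

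\begin{thm}\label{thm:upper}
Let $k\ge10$ and $N>(2k-3.5)n$. Then every $k$-colouring of $K_{N,N}$ has a monochromatic connected $(n+1)$-matching.
\end{thm}

\begin{thm}\label{thm:lower}
Let $k\ge12$ and $N=\lfloor(2k-3.5)n\rfloor$. Then some $k$-colouring of $K_{N,N}$ has no monochromatic connected $(n+1)$-matching.
\end{thm}

\subsection{Organisation of the paper}

Theorem~\ref{thm:upper} is proved in Section~\ref{sec:cm}. Its starting point is taken from earlier work: one counts the vertices that lie in the cover of only one monochromatic component, and removes a colour if two components of that colour contain such vertices. This argument was used for star forests in \cite{efnu,dgkrs} and for connected matchings in \cite{bls}. To it we add an integrality argument and an analysis of the covers that meet both sides. In Section~\ref{sec:reg} we deduce Theorem~\ref{thm:main}. The colouring for Theorem~\ref{thm:lower} is given in Section~\ref{sec:lower}, and Section~\ref{sec:end} lists what remains open.

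\section{Monochromatic connected matchings in \texorpdfstring{$K_{N,N}$}{K(N,N)}}\label{sec:cm}

Here is the plan. A count shows that a counterexample to Theorem~\ref{thm:upper} has at most $7k-13$ components of substantial size. If the cover of each of them lay within one side, rounding up on each side separately would show that at least $7k-12$ are needed. So some covers meet both sides. We show that this forces a colour with only four substantial components, and we reach a contradiction by removing that colour.

Throughout, \emph{component} means monochromatic component, possibly a single vertex, so each vertex lies in exactly $k$ components. A \emph{cover} is a vertex cover. Every statement has a mirror image in which the two sides are swapped, and we use both.

\subsection{Weighted colourings}

A \emph{$k$-template of size $(a,b)$} is a $k$-coloured complete bipartite graph, with sides $X,Y$ and positive vertex weights $\mu$, such that $\mu(X)=2k-4+a$, $\mu(Y)=2k-4+b$ and every component has a cover of weight at most $1$. (A similar model is used in \cite{ay}.) We can decrease $a$ or $b$ by scaling down the weights on one side. By K\H{o}nig's theorem, a counterexample to Theorem~\ref{thm:upper} with all weights equal to $1/n$ is a template with $a,b>1/2$.

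Fix a template with $k\ge5$ and $a,b\ge3/8$. Given a set $S$ of \emph{marked} vertices, we write $|W|$ for the weight of a vertex set $W$ \emph{when every marked vertex is given weight $1$} and the other vertices keep their weights. In particular, $|S|$ is the number of marked vertices. Degrees are measured by $|\cdot|$, and in edge counts $e(\cdot)$ an edge $uv$ contributes $|\{u\}|\,|\{v\}|$. A component $C$ is \emph{big} if $|C\cap X|\ge1$ or $|C\cap Y|\ge1$, and \emph{small} otherwise.

A \emph{marking} consists of a set $S$ and a cover $\tau_C$ with $\mu(\tau_C)\le1$ for each big component $C$. We require that each marked vertex lies in at most one of these covers, and is the only vertex from its side in that cover. From now on `the covers' are the sets $\tau_C$, and the vertices of $C\setminus\tau_C$ are the \emph{leaves} of $C$.

Note that $|\tau_C\cap X|,|\tau_C\cap Y|\le1$. So a vertex has degree at most $1$ in a component that is small or in which it is a leaf. As both sides have weight more than $k$, every vertex lies in some cover. The component whose cover contains a marked vertex $s$ is the \emph{own} component of $s$, and its colour is the colour of $s$. The marking is \emph{complete} if every unmarked vertex lies in at least two covers. The next lemma is a symmetrisation in the manner of Zykov. Applied repeatedly, it lets us assume that a template has a complete marking.

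\begin{lem}\label{lem:complete}
If a marking is not complete, then there is a $k$-template of the same size, with no more vertices, which has a marking with one more marked vertex.
\end{lem}

\begin{proof}
Suppose that the unmarked vertex $v\in X$ lies only in $\tau_C$. The other vertices of $\tau_C\cap X$ are then unmarked. Delete them, add their weight to $v$, and mark $v$. Each new component $D'$ lies in an old one $D$. If $D$ was big, then $\tau_D\cap D'$ covers $D'$. If $D$ was small, then $D'\cap Y$ covers $D'$, has weight less than $1$ and contains no marked vertex. These covers give the required marking.
\end{proof}

Let $\eta_C$ be the sum of $1-\mu(s)$ over the marked $s\in\tau_C$ (zero if $C$ is small), and let $\eta=\sum_C\eta_C$. For a component $C$ we write
\[
p=|C\cap X|,\qquad q=|C\cap Y|,\qquad d=p+q-e(C)+\eta_C,
\]
and, if $C$ is big,
\[
x=|\tau_C\cap X|,\qquad y=|\tau_C\cap Y|,\qquad z=p-x,\qquad w=q-y.
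\]
We write $p(C)$, $q(C)$ and so on when necessary. We have $x+y\le1+\eta_C$ and $e(C)\le xq+yz$, and of course $e(C)\le pq$. These give the following.

\begin{obs}\label{obs:d}
Every component has $d\ge p+q-pq$, so $d\ge\max(p,q)$ if $p,q\le1$. For a big component,
\begin{align}
d&\ge1+(q-1)(1-x)+z(1-y)+\eta_C,\label{eq:d1}\\
d&\ge p\qquad\text{if $q\ge1$ and $z\le1$.}\label{eq:d2}
\end{align}
In particular, $d\ge1$ if $\max(p,q)\ge1$. All this remains true for any subgraph of $C$, if we restrict $\tau_C$ to the subgraph and keep the term $\eta_C$.
\end{obs}

Let $t$ be the number of big components. For a complete marking, let $c(v)$ be the number of covers that contain $v$, and put
\[
\sigma=\sum_{C\text{ big}}\bigl(1-\mu(\tau_C)\bigr)+\sum_{v\notin S}\bigl(c(v)-2\bigr)\mu(v).
\]
All terms in these sums are non-negative.

\begin{lem}\label{lem:count}
Consider a complete marking, and let $1\le g\le k-4+\min(a,b)$. Then
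\begin{align}
t+g\eta\le\sum_Cd(C)+(g-1)\eta&\le8k-16-(k-4)(a+b)-ab,\label{eq:edges}\\
t+|S|&=8k-16+2(a+b)+\eta+\sigma.\label{eq:covers}
\end{align}
Moreover, each colour has at most two marked vertices. If $s,s'$ are two of the same colour and $\rho=2-\mu(s)-\mu(s')<1$, then there is a $(k-1)$-template of size $(2a-\rho,b+\rho)$ or $(a+\rho,2b-\rho)$.
\end{lem}

\begin{proof}
We have $\sum_C(p+q-e(C))=k^2-(|X|-k)(|Y|-k)\le k^2-(k-4+a)(k-4+b)-g\eta$, which gives \eqref{eq:edges}. For \eqref{eq:covers}, use $\sum_C\mu(\tau_C)=\sum_vc(v)\mu(v)$ and $\mu(S)=|S|-\eta$.

Suppose that $s\in X$ and $s'\in Y$ are marked and red. The edge $ss'$ lies in a big component and is covered by $s$ or $s'$, so it is red. Thus $s$ and $s'$ lie in the same cover. Hence $\rho\ge1$, and there is no third red marked vertex.

Now suppose that all red marked vertices lie in $Y$. Their own components are distinct, and each meets $X$ in $\mu$-weight at least $\mu(X)-(k-1)>\mu(X)/3$. So there are at most two. If there are two, $s$ and $s'$, their covers meet $X$ in total $\mu$-weight at most $\rho$. Delete $s$ and $s'$ from $Y$, and keep in $X$ only the leaves of these two components. No red edge remains, and we get a $(k-1)$-template of size at least $(2a-\rho,b+\rho)$.
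\end{proof}

We first prove a rough bound in which the sides may be unequal.

\begin{lem}\label{lem:rough}
For $k\ge8$ there is no $k$-template with $a,b\ge3/8$ and $a+b\ge5/4$.
\end{lem}

\begin{proof}
Suppose that there is one. We remove a colour three times using Lemma~\ref{lem:count}, each time starting from a complete marking. If there are $j$ colours and $|S|>j+\lambda\eta$ with $\lambda\ge1$, then some colour has two marked vertices with $\rho<1/\lambda$.

At the start, $t+|S|\ge8k-13$ by \eqref{eq:covers} and integrality. So \eqref{eq:edges} gives $|S|>3+\frac54(k-4)+4\eta\ge k+4\eta$, and we remove a colour with $\rho<1/4$. For a $j$-template of size $(a',b')$, \eqref{eq:edges} and \eqref{eq:covers} give
\begin{equation}\label{eq:S}
|S|\ge(j-2)(a'+b')+a'b'+(j-3)\eta.
\end{equation}
After the first step $a'+b'\ge13/8$, so $|S|>j+(j-3)\eta$ as long as $j\ge6$. Hence we can remove a second colour with $\rho<1/4$ and a third with $\rho<1/3$. Neither entry of the size ever decreases. The final template has $j\ge5$ colours, $|S|\le2j$ and $a'+b'>2$, so \eqref{eq:S} yields
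\begin{equation}\label{eq:ten}
3(a'+b')+a'b'\le10.
\end{equation}

Each step increases the sum of the two entries by the entry that is being doubled. By symmetry, assume that the first entry is doubled at least twice. If it is doubled exactly twice, then $a'+b'\ge2(a+b)+2a-\frac14\ge3$ and $a',b'\ge\frac5{12}$, so $a'b'>1$. If it is doubled three times, then $a'+b'\ge a+b+7a-1\ge7a+\frac14$. For $a\ge\frac12$ this is at least $\frac{15}4$. For $a<\frac12$ we have $a'+b'\ge\frac{23}8$ and $a',b'\ge\frac34$, so $a'b'\ge\frac{51}{32}$. Each case contradicts \eqref{eq:ten}.
\end{proof}

\subsection{The structure of a counterexample}

For the rest of Section~\ref{sec:cm} we assume that $k\ge10$ and that there is a $k$-template with $a,b>1/2$. We take a complete marking and put $g=k-7/2$. The \emph{excess} of $C$ is $\eps(C)=d(C)-1+(g-1)\eta_C$ if $C$ is big, and $\eps(C)=d(C)$ if $C$ is small. It is non-negative. Let $E$ be the total excess.

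\begin{lem}\label{lem:tight}
Each colour has exactly one marked vertex, $t=7k-13$, $E<3/4$ and $\sigma<1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:count}, $t+g\eta\le t+E<7k-49/4$ and $t+|S|>8k-14+\sigma$. Suppose that $r$ colours have two marked vertices. By Lemmas~\ref{lem:count} and~\ref{lem:rough}, each such pair has $\rho>5/8$, so $g\eta\ge4r$. On the other hand $t\ge7k-13-r$, so $g\eta<r+3/4$. Hence $r=0$ and $t=7k-13$, and the rest follows.
\end{proof}

We note two consequences. First, by Lemma~\ref{lem:complete}, any marking with $k$ marked vertices of a template with $a,b>1/2$ is complete, and so satisfies Lemma~\ref{lem:tight}. Second, as $\sigma<1$,
\begin{equation}\label{eq:two}
\text{a cover with no marked vertex contains a vertex that lies in exactly two covers.}
\end{equation}

\begin{lem}\label{lem:normal}
We may assume that every big component $C$ has $p,q\ge1/2$, that $\tau_C=C\cap X$ if $p<1$, and that $\tau_C=C\cap Y$ if $q<1$.
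\end{lem}

\begin{proof}
The last two properties can always be arranged, since the new covers contain no marked vertex. Suppose then that $p(C)<1/2$ for a big component $C$. By \eqref{eq:d1}, $q(C)<5/2$. Take $v\in\tau_C$ lying in just one other cover $\tau_D$. Counting the edges at $v$ gives $q(D)>k-4\ge6$, so $x(D)>1/2$ by \eqref{eq:d1}.

Move weight $1/2-p(C)$ to $v$ from $(\tau_D\cap X)\setminus C$, keeping all weights positive. If a small component becomes big, cover it by its part in $Y$. This gives a marking with $k$ marked vertices, and we arrange the last two properties again. Now $p(C)=1/2$, so $C$ contributes $1/2$ to $\sigma$. Every other cover therefore has $\mu$-weight more than $1/2$.
\end{proof}

A big component is an \emph{$X$-component} if $w\ge1$, a \emph{$Y$-component} if $z\ge1$, and \emph{weak} if it is neither. A weak component has $p,q\ge1$ by Lemma~\ref{lem:normal}. An $X$-component has $q-1\ge y$, so \eqref{eq:d1} and $1-x+\eta_C\ge y$ give $\eps\ge y^2+z(1-y)$. Since $y^2+1-y\ge3/4$, it has $z<1$. Thus no component is of both kinds.

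For an $X$-component $C$, the vertices of $\tau_C\cap X$ are \emph{major} in $C$ and those of $\tau_C\cap Y$ are \emph{minor} in $C$. We put $\gamma(C)=\max(p-1,0)$, so $\gamma(C)\le z<1$. For $Y$-components the sides are swapped. By \eqref{eq:d1}, its mirror image, and the fact that $y=0$ when $p<1$, every $X$-component satisfies
\begin{align}
\eps(C)&\ge\gamma(C)+y\bigl(1-\gamma(C)\bigr)\ge\max\bigl(\gamma(C),y\bigr),\label{eq:minor}\\
\eps(C)&\ge z+3\max(1-x,y)\qquad\text{if }q\ge5.\label{eq:large}
\end{align}
A marked vertex $s$ has degree more than $5$ in its own component, so it is major there. It is a leaf of weight $1$ in its other components. Hence
\begin{equation}\label{eq:marked}
\text{an edge $su$ lies in the own component of $s$ or in a component in which $u$ is major.}
\end{equation}

\begin{lem}\label{lem:thin}
Suppose that an unmarked vertex $v\in Y$ is major in at most one component. Then it is major in exactly one component $Q$, which is red, say. There are exactly four big red components: $Q$, the own component $P$ of a marked vertex $s\in Y$, and two $X$-components $A_1,A_2$. They satisfy $p(P),p(Q),q(A_1),q(A_2)\ge5$. Moreover, $\gamma_v>1/2-\delta+\kappa$, where
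\[
\gamma_v=\sum_{C\ni v,\ C\ne Q}\bigl(\deg_C(v)-1\bigr),\quad
\delta=2-x(A_1)-x(A_2),\quad
\kappa=z(A_1)+z(A_2)+\sum_{C\text{ small, red}}p(C).
\]
\end{lem}

\begin{proof}
By \eqref{eq:d2}, $v$ has degree at most $1+\eps(C)$ in each component $C$ in which it is not major. So $Q$ exists, and $\gamma_v\le E_0$, where $E_0$ is the total excess of the non-red components.

Let $s$ be the red marked vertex and $P$ its own component. If $s\in X$, then $sv$ is red by \eqref{eq:marked}, so $P=Q$ has major vertices on both sides, which is impossible. So $s\in Y$ and $P\ne Q$. We have $p(P)\ge|X|-k+1$ and $p(Q)\ge|X|-k+1-\gamma_v$. Both are at least $5$, and
\begin{equation}\label{eq:rest}
\sum_{C\text{ red},\ C\ne P,Q}p(C)<3/2+\gamma_v.
\end{equation}

Let $\cA$ be the family of big red components other than $P$ and $Q$. We claim that each $A\in\cA$ has
\begin{equation}\label{eq:qA}
q(A)\le|Y|-k+2+\eps(A)+E_0.
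\end{equation}
Put $W=\tau_A\cap X$. For a non-red component $D$, Observation~\ref{obs:d} gives $d(D-W)\ge\min(1,q(D))$. So $|W\cap D|-e_D(W,Y)=d(D)-d(D-W)$ is at most $\eps(D)$, plus $1-q(D)$ if $D$ is big and $q(D)<1$. These extra terms add up to at most $\sigma<1$. Summing over $D$ gives $e_A(W,Y)\le|W|(|Y|-k+1)+E_0+1$. Since $e(A)\le e_A(W,Y)+z(A)$, the definition of $d(A)$ now gives \eqref{eq:qA}.

By Observation~\ref{obs:d}, $P$ and $Q$ have $q\le1+\eps$, and small components have $q\le\eps$. So $\cA$ is non-empty, and by \eqref{eq:qA} each $A\in\cA$ satisfies
\[
\sum_{C\in\cA\setminus\{A\}}q(C)\ge k-4-E>5.
\]
Thus $\cA$ has at least two members. It has at most four, by \eqref{eq:rest} and Lemma~\ref{lem:normal}. Suppose that it has three or four, and let $A$ be one with the largest $p$. Then the others have $p<(1+\gamma_v)/2$, and their values of $q-1$ are non-negative with sum more than $2$. By \eqref{eq:d1} their total excess is at least $1-\gamma_v$. So $E\ge1$, a contradiction. Hence $\cA=\{A_1,A_2\}$ with $q(A_i)>5$, and \eqref{eq:rest} is the stated bound on $\gamma_v$.
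\end{proof}

Let $t_X$ be the number of $X$-components plus the number of marked vertices in $X$, and define $t_Y$ similarly.

\begin{lem}\label{lem:weak}
There is no weak component. After swapping the sides if necessary, $t_Y\le4k-7$ and some unmarked $v\in Y$ is major in at most one component.
\end{lem}

\begin{proof}
If there is no weak component, then $t_X+t_Y=8k-13$, so we may assume that $t_Y\le4k-7<2|Y|$. If every unmarked vertex of $Y$ were major in two components, we would have $2|Y|\le t_Y$. So it remains to exclude weak components.

Let $\delta^*$ be the sum of $1-|\{\text{major vertices of }D\}|$ over the components $D$ with $\max(p,q)\ge5$. By \eqref{eq:minor} and \eqref{eq:large}, the $X$- and $Y$-components $D$ have total excess at least $3\delta^*+\sum_D\gamma(D)$. In particular, $\delta^*<1/4$.

Let $C$ be weak, so that $\tau_C$ has no marked vertex. Apply Lemma~\ref{lem:thin} to a vertex of $\tau_C$ given by \eqref{eq:two}. If this vertex lies in $Y$, say, we get $\eps(C)\ge p-1>1/2-\delta^*$. Two weak components would give $E\ge1$, so $C$ is the only one. Since $w,z<1$ and $1-y\ge x>p-1$,
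\[
\eps(C)-(q-1)=p-e(C)\ge p(1-y)-x\ge(p-1)x\ge(p-1)^2\ge1/4-\delta^*.
\]

Now repeat the first paragraph, counting $C$ as a $Y$-component. We find an unmarked vertex $v$, on one of the sides, which is major at most once even when lying in $\tau_C\cap Y$ counts as being major. By Lemma~\ref{lem:thin}, $v\notin\tau_C\cap Y$ and
\[
1/2-\delta^*<\gamma_v\le(q-1)+\sum_D\gamma(D)\le E-(1/4-\delta^*)-3\delta^*<1/2-2\delta^*,
\]
a contradiction.
\end{proof}

\subsection{Removing the red colour}

Fix $v$ as in Lemma~\ref{lem:weak}, and keep the notation $s,P,Q,A_1,A_2,\delta,\kappa$ of Lemma~\ref{lem:thin}. Let $\M$ be the family of components in which $v$ is minor, and put
\[
\gamma=\sum_{C\in\M}\gamma(C),\qquad m=\sum_{C\in\M}y(C),\qquad
\theta=z(A_1)+z(A_2)+\sum_{C\notin\M\cup\{A_1,A_2\}}\eps(C).
\]
Then $\gamma\ge\gamma_v>1/2-\delta+\kappa$. By \eqref{eq:minor} and \eqref{eq:large}, $\gamma,m<3/4$ and $E\ge\gamma+m(1-\gamma)+\theta+3\delta$. As $\gamma+m(1-\gamma)=1-(1-\gamma)(1-m)\ge1/2+m/2-\delta$, we obtain
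\begin{equation}\label{eq:theta}
\kappa+\theta+2\delta<1/4\qquad\text{and}\qquad m/2+\theta+2\delta<1/4.
\end{equation}

Let $A$ be the set of major vertices of $A_1$ and $A_2$, and let $B$ be the set of major vertices of $Q$. Put
\[
X'=X\setminus A,\qquad Y'=Y\setminus(B\cup\{s\}),\qquad\Delta=\delta+1-|B|.
\]
We write $p',q',d',\dots$ for the parameters of the subgraph that a component induces on $X'\cup Y'$. A big non-red component is \emph{lost} if it is an $X$-component with $q'<1$ or a $Y$-component with $p'<1$. Otherwise it \emph{survives}. The own components of the marked vertices other than $s$ survive. Our next aim is to show that exactly three components are lost.

\begin{claim}\label{cl:survive}
Let $u\in X'\cup Y'$ be unmarked. If $u\in Y'$, assume also that $u$ is not minor in any component. Then $u$ is major in at least two surviving components.
\end{claim}

\begin{proof}
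Let $X^\circ$ be the set of leaves of $P$ and $Q$ in $X$. It contains every marked vertex of $X$, as the red component of such a vertex is a $Y$-component. The sets $X^\circ$ and $Y'$ span a $(k-1)$-template. Its size $(a^\circ,b^\circ)$ satisfies $a^\circ>1/2-\xi$ and $b^\circ>1/2$, where $\xi=\kappa+x(P)+x(Q)$. By \eqref{eq:large}, $\theta\ge\kappa+3x(P)+3x(Q)$, so $\xi<1/8$ by \eqref{eq:theta}.

If $u\in Y'$, let $Z=X^\circ$ and $\zeta=0$. If $u\in X'$, let $Z=Y'$, and let $\zeta$ be the red degree of $u$ into $Y'$ plus the total excess of the non-red components in which $u$ is minor. This red degree is at most one of $\delta$, $w(P)$, $w(Q)$ or the excess of a small red component. So in both cases \eqref{eq:large} gives $\xi+\zeta\le\kappa+\theta+\delta<1/4$.

Suppose that the claim fails. Counting the edges from $u$ to $Z$, we see that $u$ is major in exactly one surviving component $D$, which is blue, say, and that $\mu(D\cap Z)\ge\mu(Z)-(k-2)-\zeta$. Let $s'$ be the blue marked vertex and $D'$ its own component. If $s'$ and $u$ are on opposite sides, then by \eqref{eq:marked} the edge $s'u$ lies in $D'$ or in a component in which $u$ is major. Such a component survives, as it contains $s'$, so it is $D$. Either way $s'u$ is blue, and $D=D'$ has major vertices on both sides, which is impossible. So $s'$ and $u$ are on the same side, $D\ne D'$, and $\mu(D'\cap Z)\ge\mu(Z)-(k-2)$.

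Let $\rho$ be the $\mu$-weight of the minor vertices of $D$ and $D'$. By \eqref{eq:large}, $\rho<1/4$. In the $(k-1)$-template, keep in $Z$ only the leaves of $D$ and $D'$. From the other side delete their major vertices, whose $\mu$-weight is at most $2-\rho$. This leaves a $(k-2)$-template of size at least $(a^\circ+\rho,2b^\circ-\zeta-\rho)$ or $(2a^\circ-\rho,b^\circ+\rho)$. Both contradict Lemma~\ref{lem:rough}.
\end{proof}

\begin{claim}\label{cl:lost}
The lost components are two $X$-components $L_1,L_2$ and one $Y$-component $R$. Moreover, the following hold.
\begin{enumerate}
\item[\rm(1)] For each $i$, some vertex of $A$ is major in $L_i$ and in no other non-red component, and $s\in L_i$.
\item[\rm(2)] Each $A_j$ has a major vertex which is major in no non-red component other than $L_1$ and $L_2$.
\item[\rm(3)] Some $v'\in B$ is major in $R$, and all its other non-red components are $X$-components in which it is a leaf.
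\end{enumerate}
\end{claim}

\begin{proof}
By \eqref{eq:minor} and \eqref{eq:theta}, the values $y(C)$ of all $X$-components add up to at most $m+\theta+\delta<1/2$. As the marking is complete, $2|Y|<t_Y+1/2$. Hence $t_Y=4k-7$ and $t_X=4k-6$.

Let $\cL$ be any family of $\ell$ lost $X$-components. Let $h$ be the number of components $A_j$ that have a major vertex which is major in no non-red component outside $\cL$. Count the major vertices of each $X$-component once, except that we omit the members of $\cL$, and we count twice these $h$ components and the own components of marked vertices. By Claim~\ref{cl:survive}, every vertex of $X$ is counted at least twice. So $4k-7<2|X|\le t_X-\ell+h$, that is,
\begin{equation}\label{eq:hall}
\ell\le h\le2.
\end{equation}

Suppose that $\ell'$ of the $Y$-components are lost. Count $\tau_C\cap Y$ once for each big $C$, except that we omit the lost $Y$-components, and we count twice $Q$ and the own components of marked vertices of $Y$. A vertex of $Y'$ which is minor somewhere is also major in a surviving component, since otherwise its degree into $X'$ would be at most $k+E$. With Claim~\ref{cl:survive}, this shows that every vertex of $Y$ is counted at least twice. So $2|Y|<t_Y-\ell'+3/2$, and $\ell'\le1$.

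Next we count the edges between $X'$ and $Y'$. The red ones contribute at most
\[
\sum_iy(A_i)z(A_i)+x(Q)w(Q)+x(P)w(P)+\sum_{C\text{ small, red}}p(C)q(C)\le\Delta+\eta_P+\theta^2.
\]
Also $(|X'|-k+1)(|Y'|-k+1)>(g-1)^2+(g-1)(\Delta+\eta)$ and $(k-1)^2-(g-1)^2=t-25/4$. So, as in the proof of \eqref{eq:edges},
\begin{equation}\label{eq:prime}
\sum_{C\text{ non-red}}d'(C)<t-25/4+\theta^2-4\Delta.
\end{equation}
There are $t-4$ big non-red components, and those that survive have $d'\ge1$. As $\theta<1/4$, at least three are lost. So the lost components are as stated.

By \eqref{eq:marked}, each vertex of $A$ is joined to $s$ in a non-red component in which it is major. Now (1) and (2) follow from \eqref{eq:hall} with $\cL=\{L_i\}$ and $\cL=\{L_1,L_2\}$.

For (3), let $B_0$ be the set of vertices of $B$ whose only covers are $\tau_Q$ and $\tau_R$. Repeat the count in $Y$ with $Q$ counted once. This gives $2|Y|<t_Y-1+1/2+|B_0|$, so $|B_0|>1/2$. A small component has $q\le\eps$. A $Y$-component has $x\le\theta$ and $w(1-x)\le\eps$, so $w\le2\eps$. Hence the vertices of $Y$ that lie in a small component or are leaves of a $Y$-component have weight at most $2\theta<1/2$. Choose $v'\in B_0$ outside this set.
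\end{proof}

We call a vertex as in (1) \emph{private} to $L_i$. A \emph{good pair} $(u_1,u_2)$ consists of two vertices as in (2), one from each of $A_1,A_2$ in either order, such that $u_i$ is major in $L_i$.

There is a good pair in which $u_1$ is private. Indeed, let $u$ be private to $L_1$, and let $u'$ be given by (2) in the component $A_j$ not containing $u$. If $u'$ is major in $L_2$, take $(u,u')$. Otherwise $u'$ is also private to $L_1$, and one of $u,u'$ forms a good pair with a vertex private to $L_2$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We derive a contradiction in the setting above. For non-red $C$, let $\eps'(C)=d'(C)-1$ if $C$ survives, and $\eps'(C)=d'(C)$ if $C$ is lost or small. These numbers are non-negative. By \eqref{eq:prime} and \eqref{eq:theta}, their sum $E'$ satisfies
\begin{equation}\label{eq:goal}
E'<3/4+\theta^2<1-m/2.
\end{equation}
So by Observation~\ref{obs:d}, lost components have $p',q'<1$ and $\eps'\ge p'+q'-p'q'\ge\max(p',q')$. Also $e'\le x'q'+yz'$ gives $\eps'(L_i)\ge q'(L_i)+z'(L_i)(1-y(L_i))$.

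Let $U$ be the set of vertices of $X$ that are not major in any non-red component containing $s$. Then
\begin{equation}\label{eq:U}
|U|>k-5/2+\sum_{D\ni s,\ D\ne P}\bigl(1-x(D)\bigr).
\end{equation}
By \eqref{eq:marked}, $U\subseteq P$. So $U\subseteq X'$, and there are no red edges between $U$ and $B$. No major vertex of $L_1$ or $L_2$ lies in $U$. Hence, if $v'$ lies in $j$ of the components $L_1,L_2$, counting its edges to $U$ gives $k-5/2<k-2-j+p'(R)$. Therefore
\begin{equation}\label{eq:vprime}
\text{$v'$ lies in at most one of $L_1,L_2$, and if it lies in one then $p'(R)>1/2$.}
\end{equation}
By Claim~\ref{cl:lost}(3), for $u\in A$ the edge $uv'$ lies in $R$ or in a non-red component in which $u$ is major.

Given a good pair and a non-red component $D$, let $f(D)$ be the weight of the vertices of $Y'$ that are joined in $D$ to $u_1$ or $u_2$. No vertex is joined to both in red, so $\sum_Df(D)\ge|Y'|>2k-11/2$. We always have $f(D)\le q'(D)$. By \eqref{eq:d2}, this is at most $1+\eps'(D)$ for a surviving $Y$-component. A surviving $X$-component has $f(D)\le y(D)\le1$, and a small component has $f(D)\le1$. Put
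\[
\Lambda=q'(L_1)+q'(L_2)+\sum_{D\text{ a surviving $Y$-component}}\eps'(D).
\]
There are $2k-2$ incidences between the pair and the non-red components. So
\begin{equation}\label{eq:four}
\text{if some good pair has at least four incidences with $L_1,L_2,R$, then }\Lambda+q'(R)>1/2.
\end{equation}

\medskip\noindent\textbf{Case 1: $v$ lies in both $L_1$ and $L_2$.}
Let $\Gamma$ be the sum of $z'(L_i)$ over those $L_i$ that belong to $\M$, plus the sum of $\eps'(C)$ over the surviving $C\in\M$. The degree of $v$ into $U$ in $L_i$ is at most $z'(L_i)$ if $L_i\in\M$, and is zero otherwise. In a surviving $C\in\M$ it is at most $1+\eps'(C)$, by \eqref{eq:d2}. In any other non-red component it is at most $1$. So $\Gamma>1/2$ by \eqref{eq:U}.

If $v'$ lies in $L_1$ or $L_2$, then $E'\ge\Gamma+p'(R)>1$. Otherwise both vertices of a good pair lie in $R$, and \eqref{eq:four} gives $E'\ge\Lambda+q'(R)+(1-m)\Gamma>1-m/2$. Both conclusions contradict \eqref{eq:goal}.

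\medskip
In the remaining cases we may assume that $v\notin L_1$. Take a good pair in which $u_1$ is private, and in which $u_2$ is also private if this is possible. Let $C$ be the component of the edge $u_1v$. It is non-red and differs from $L_1$.

If $C\notin\M$, then either $C$ is small, or $u_1$ is minor in $C$ and $v$ is a leaf. Then $\deg_C(v)\le\eps(C)\le\theta<1/4$, so $\gamma_v<\gamma-3/4<0$, contrary to $\gamma_v>1/2-\delta$. Hence $C\in\M$ and $u_1$ is a leaf of $C$. Write $y_0=y(C)\le m$.

\medskip\noindent\textbf{Case 2: neither $u_1$ nor $u_2$ lies in $R$.}
The edge $u_1v'$ lies in $L_1$. By \eqref{eq:vprime}, $v'\notin L_2$ and $p'(R)>1/2$. So the edge $u_2v'$ also lies in $L_1$, and $u_2$ is major in both $L_1$ and $L_2$. Let $u'$ be private to $L_2$. Then the edge $u'v'$ lies in $R$. By the choice of our pair, $u'$ is in the same red component as $u_1$. So $(u_2,u')$ is a good pair, and $\Lambda+q'(R)>1/2$ by \eqref{eq:four}.

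The pair $(u_1,u_2)$ has at least three incidences with $L_1,L_2$, and $f(R)=0$. Either $C=L_2$ gives a fourth incidence, or $C$ survives and $f(C)\le m$. So $\Lambda>1/2-m$, and
\[
E'\ge\Lambda+\tfrac12\bigl(1+q'(R)\bigr)>3/4+\Lambda/2>1-m/2,
\]
which contradicts \eqref{eq:goal}.

\medskip\noindent\textbf{Case 3: $u_1$ or $u_2$ lies in $R$.}
We put $B$ back. For each non-red component, consider its subgraph on $X'\cup Y'\cup B$ formed by the edges between $X'$ and $Y'$ and those between $U$ and $B$. We denote its parameters by $q^\dagger$ and $d^\dagger$. Let $\omega=1-x(C)$ if $s\in C$, and $\omega=0$ otherwise. By \eqref{eq:prime} and \eqref{eq:U}, summing over the non-red components,
\begin{equation}\label{eq:dagger}
\sum_Dd^\dagger(D)=\sum_Dd'(D)+|B|(k-1-|U|)<t-19/4+\theta^2-4\Delta-\omega.
\end{equation}

Let $\nu(D)$ be the number of vertices among $u_1,u_2$ that lie in $D$. Let $f^\dagger(D)$ be $f(D)$ plus the degrees of $u_1$ and $u_2$ into $B$ in $D$. No edge between $A$ and $B$ is red, so
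\[
\sum_D\bigl(f^\dagger(D)-\nu(D)\bigr)\ge|Y'|+2|B|-(2k-2)>-3/2-\Delta.
\]
The term of $D$ is at most $q^\dagger(D)-1$ if $\nu(D)\ge1$. It is at most $0$ if $\nu(D)=0$, or if $D$ is small or a surviving $X$-component. As $u_1$ is a leaf of $C$, the term of $C$ is at most $y_0-1$ if $C$ survives, and at most $q^\dagger(L_2)-1+(y_0-1)$ if $C=L_2$. Let $\cD$ be the family of non-red $Y$-components that contain $u_1$ or $u_2$, so that $R\in\cD$. We obtain
\begin{equation}\label{eq:cover}
q^\dagger(L_1)+q^\dagger(L_2)+\sum_{D\in\cD}\bigl(q^\dagger(D)-1\bigr)>3/2-y_0-\Delta.
\end{equation}

Finally, we bound the values $d^\dagger$ from below.
\begin{itemize}
\item In the subgraph of $L_i$, every vertex of $X'$ has degree at most $1$, since the major vertices are not in $U$. So $d^\dagger(L_i)\ge q^\dagger(L_i)+\eta_{L_i}$.
\item By Observation~\ref{obs:d}, a surviving component $D$ has $d^\dagger\ge1+\eta_D$. If it is a $Y$-component, it also has $d^\dagger\ge q^\dagger$. Small components have $d^\dagger\ge0$.
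\item For $R$ we have $d^\dagger\ge q^\dagger-x'(q^\dagger-1)\ge q^\dagger-\theta^2$, by the mirror image of \eqref{eq:minor}.
\item The component $C$ contributes a further $y_0^2-\omega$. Indeed, if $s\in C$, then $\eta_C\ge y_0-\omega$. If $s\notin C$, then $C$ survives and $q^\dagger(C)=q(C)\ge1+y_0$, so $d^\dagger(C)\ge1+y_0^2$ by \eqref{eq:d1}.
\end{itemize}
There are $t-6$ big non-red components other than $L_1$ and $L_2$. So \eqref{eq:cover} gives
\[
\sum_Dd^\dagger(D)>t-9/2-y_0+y_0^2-\Delta-\theta^2-\omega.
\]
Comparing this with \eqref{eq:dagger}, we find that $(1/2-y_0)^2<2\theta^2$. But $1/2-y_0\ge1/2-m>2\theta$ by \eqref{eq:theta}. This contradiction completes the proof.
\end{proof}

\section{From connected matchings to paths and cycles}\label{sec:reg}

The passage from connected matchings to cycles, through the regularity lemma, is due to {\L}uczak \cite{luczak}. The form we need is described in \cite[Section~3]{bls}. It is also the special case of the main theorem of Letzter \cite{letzter} in which the host graph is a blow-up of one edge.

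\begin{thm}\label{thm:transfer}
Let $k\ge1$ and $\beta>0$. Suppose that for every $\eps>0$ and all large $n$, every $k$-colouring of $K_{N,N}$ with $N=\lceil(\beta+\eps)n\rceil$ has a monochromatic connected $n$-matching. Then for every $\eps>0$ and all large $n$, every such colouring has a monochromatic $C_{2n}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:upper}, we may apply Theorem~\ref{thm:transfer} with $\beta=2k-3.5$. This gives the upper bound for $C_{2n}$, and hence for $P_{2n}$. Both graphs contain a connected $n$-matching, so Theorem~\ref{thm:lower}, applied with $n-1$, gives the lower bound.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Like the five-colour example in \cite{bls}, our colouring is a blow-up in which some parts have size $n/2$. That example has one such part on each side. We use three on each side, and any two of them on the same side form a cover.

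Consider a coloured complete bipartite graph in which each vertex has a \emph{label}, consisting of one or two colours. Each side has three \emph{light} vertices, labelled $01,02,12$ in $X$ and $03,04,34$ in $Y$. The other vertices are \emph{full}. For a colour $c$, a \emph{$c$-block} is either a full vertex whose label contains $c$, or a pair of light vertices on the same side whose labels both contain $c$. We call the colouring \emph{valid} if the following hold.
\begin{enumerate}
\item[(V1)] The colour of each edge belongs to the label of exactly one of its ends.
\item[(V2)] If $c$ is not in the label of $u$, then all neighbours of $u$ in colour $c$ lie in one $c$-block.
\end{enumerate}

\begin{obs}\label{obs:blow}
If there is a valid $k$-colouring with $2k-5$ full vertices on each side, then the conclusion of Theorem~\ref{thm:lower} holds for this $k$ and all $n$.
\end{obs}

\begin{proof}
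By (V1) and (V2), each non-trivial component of colour $c$ is covered by one $c$-block. Replace each full vertex by $n$ vertices, and replace the light vertices on each side by $\lfloor n/2\rfloor$, $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ vertices. Each side now has $\lfloor(2k-3.5)n\rfloor$ vertices, and each component has a cover of at most $n$ vertices.
\end{proof}

Table~\ref{tab:base} shows a valid colouring with the twelve colours $0,\dots,9,\mathrm A,\mathrm B$ and with $19$ full vertices on each side. Vertices are named by their labels. To verify it, one checks that each entry belongs to exactly one of its row and column labels. One also checks that in each row or column the entries outside its label are distinct, except that two entries at light vertices may agree. We shall also use that the light vertex $02$ has no edge of colour B.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{3.4pt}
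\begin{tabular}{c|ccccccccccccccccccc|ccc}
 &3&4&8&9&A&06&09&16&1A&1B&25&27&28&3B&45&5B&68&79&7A&03&04&34\\\hline
1 &1&4&1&9&1&0&1&6&A&B&2&1&8&1&5&1&1&1&7&3&1&3\\
2 &3&2&2&2&A&2&0&2&2&1&5&7&8&B&2&2&6&9&2&2&4&4\\
5 &3&5&8&5&5&6&9&5&A&1&2&5&5&5&4&B&5&5&7&0&0&5\\
6 &3&6&6&9&A&0&6&1&6&6&6&6&2&B&5&6&8&7&6&6&4&4\\
7 &7&4&8&7&7&7&0&7&7&1&5&2&7&B&7&7&6&9&A&3&7&3\\
B &B&4&8&9&A&B&B&6&B&1&2&7&B&3&B&5&B&B&B&0&0&B\\
05&3&4&8&9&A&6&5&1&5&5&2&0&0&B&0&0&0&0&7&5&5&0\\
0A&0&4&8&A&0&A&9&0&1&0&A&2&A&B&5&A&6&7&0&3&A&3\\
19&3&1&8&1&9&6&0&9&9&9&1&2&9&9&5&B&9&7&A&9&4&4\\
2B&3&B&B&B&B&0&2&B&A&1&B&B&8&2&4&5&6&9&7&B&B&2\\
36&6&4&8&9&A&3&3&1&3&3&5&2&6&B&6&3&3&7&3&0&0&6\\
38&8&4&3&9&A&8&0&3&1&8&3&3&2&B&5&8&6&3&7&8&3&8\\
3A&A&3&8&3&3&0&A&A&1&A&2&A&3&B&3&5&6&9&7&A&4&4\\
47&4&7&4&9&A&4&7&6&1&4&4&2&8&3&5&B&7&4&4&0&0&7\\
49&3&9&8&4&A&6&0&4&1&B&5&2&4&4&9&4&4&7&9&4&9&9\\
4A&3&A&A&9&4&6&4&1&4&B&2&4&8&A&A&5&A&A&7&0&0&A\\
58&5&4&5&8&8&5&0&8&A&1&8&7&2&8&8&B&6&9&5&3&8&3\\
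69&9&4&9&6&6&9&0&1&A&B&9&9&2&6&5&9&8&6&7&3&6&3\\
78&3&8&7&9&A&0&8&1&8&7&7&8&2&7&5&B&6&8&8&7&4&4\\\hline
01&3&0&0&0&A&1&9&6&0&B&0&2&1&0&1&5&8&7&1&1&4&1\\
02&2&0&0&0&2&6&9&1&0&2&0&7&8&0&4&5&2&2&A&3&2&3\\
12&2&4&8&9&2&1&0&6&A&2&5&7&1&3&1&B&2&2&1&1&2&1
\end{tabular}
\caption{A valid $12$-colouring. The rows are the vertices of $X$ and the columns are those of $Y$. The light vertices come last.}
\label{tab:base}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We extend Table~\ref{tab:base}, whose vertices and colours we call \emph{old}. Put $c_0=\mathrm B$. Let $\alpha_i=4$ for odd $i$ and $\alpha_i=2$ for even $i$. For $i=1,\dots,k-12$, add a new colour $c_i$ and a \emph{group} of four full vertices
\[
h_i,\ h_i',\ o_i,\ o_i'\qquad\text{with labels}\qquad
\{c_i,c_{i-1}\},\ \{c_i,0\},\ \{c_i\},\ \{c_i,\alpha_i\}.
\]
For odd $i$ we put $h_i,h_i'$ in $Y$ and $o_i,o_i'$ in $X$, and for even $i$ we do the opposite. Each side now has $2k-5$ full vertices. We colour the new edges as follows.
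\begin{itemize}
\item Inside group $i$, the edge $h_io_i$ gets $c_{i-1}$, the edge $h_i'o_i$ gets $0$, and the edges $h_io_i'$ and $h_i'o_i'$ get $\alpha_i$.
\item Between groups $j<i$, an edge gets $c_j$ if exactly one of its ends is primed, and $c_i$ otherwise. There are two exceptions: $h_ih_{i-1}'$ gets $0$, and $o_io_{i-1}'$ gets $\alpha_{i-1}$.
\item A vertex of group $i$ is joined in each old colour $c$ to the old $c$-block given in Table~\ref{tab:ext}. The edge from $h_i$ to the light vertex outside its starred block gets $c_{i-1}$. All remaining edges between group $i$ and old vertices get $c_i$.
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{ll|cccccccccccc}
 & &0&1&2&3&4&5&6&7&8&9&A&B\\\hline
$i=1$&$h_i$ &0A&$*$&2&36&--&5&6&7&58&19&3A&--\\
 &$h_i'$&--&1&2B&38&--&05&69&47&78&49&4A&B\\
 &$o_i$ &--&1A&25&$*$&4&45&06&27&8&9&A&--\\
 &$o_i'$&$*$&1B&28&3&--&5B&16&79&68&09&7A&3B\\\hline
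$i$ even&$h_i$ &--&16&--&3&$*$&25&06&27&8&9&A&1B\\
 &$h_i'$&--&1A&--&3B&4&45&68&79&28&09&7A&5B\\
 &$o_i$ &--&$*$&2&38&--&5&6&7&58&19&0A&B\\
 &$o_i'$&$*$&1&--&3A&49&05&36&47&78&69&4A&2B\\\hline
$i\ge3$ odd&$h_i$ &--&1&$*$&38&--&5&6&7&58&49&0A&B\\
 &$h_i'$&--&19&2&3A&--&05&36&47&78&69&4A&2B\\
 &$o_i$ &--&16&--&$*$&4&45&06&27&8&9&A&1B\\
 &$o_i'$&$*$&1A&25&3&--&5B&68&79&28&09&7A&3B
\end{tabular}
\caption{The old block joined to each new vertex in each old colour. A star in column $c$ is the light $c$-block on the opposite side. A dash means that there is no such block.}
\label{tab:ext}
\end{table}

Property (V1) follows directly from the rules, so we check (V2). Among its edges to other new vertices, a new vertex sees each new colour outside its label at most once. It sees the following old colours outside its label, once each:
\begin{itemize}
\item $h_i$ sees $\alpha_i$, and also $0$ if $i>1$;
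\item $h_i'$ sees $\alpha_i$, and $o_i'$ sees none;
\item $o_i$ sees $0$, and also $\alpha_{i-1}$ if $i>1$, or B if $i=1$.
\end{itemize}
These colours, and the old colours in its label, carry a dash in its row of Table~\ref{tab:ext}. So (V2) holds at the new vertices.

Now consider an old vertex. It receives no new edge in an old colour outside its label, except that $02$ is joined to $h_1$ in colour B, which was unused at $02$. It remains to see that it has at most one edge of each new colour $c_i$. A full old vertex appears in exactly one of the two rows of group $i$ on the opposite side, so it has exactly one such edge.

A light vertex opposite $h_i$ and $h_i'$ is joined in colour $c_i$ only to $h_i'$. Of the light vertices opposite $o_i$ and $o_i'$, two lie in just one of their starred blocks, and these have one edge of colour $c_i$. The third, which is $03$ for odd $i$ and $01$ for even $i$, lies in both blocks. It is precisely the vertex outside the starred block of $h_{i+1}$, so it too has at most one edge of colour $c_i$.

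The colouring is therefore valid, and Observation~\ref{obs:blow} completes the proof.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

We have found the bipartite Ramsey number of paths and even cycles asymptotically for every $k\ge12$. With the known results for $k\le4$, this leaves the seven values $5\le k\le11$, which we have not settled. For $k=10,11$ the upper bound $(2k-3.5+o(1))n$ follows from Theorems~\ref{thm:upper} and~\ref{thm:transfer}, and only a colouring is missing. For $k=5$ the colouring is given in \cite{bls}, and only the upper bound is missing. By Lemma~\ref{lem:count}, a colouring with coefficient $2k-3.5$ has very little room to spare, so it is conceivable that none exists for some small $k$.

Theorem~\ref{thm:lower} shows that the bipartite Ramsey number of $P_{2n+2}$ is at least $\lfloor(2k-3.5)n\rfloor+1$ for $k\ge12$. It would be interesting to decide whether equality holds for large $n$.

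\end{document}
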